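\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The large sieve for residue symbols]{The large sieve over $\F_q[t]$: residue symbols of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a character of $\F_q^*$ of order $n\geq2$. We prove that the matrix $\chi(\Res(g,f))$, indexed by the monic polynomials of degrees $a\geq b$, has squared norm at most $q^{a+e}$, where $e$ is the largest $k$ with $\sum_{i=1}^k\min(a-b+2i,n)\leq b$. The inequality holds with constant $1$ for all $q,n,a,b$, and for every pair of degrees it is an asymptotic equality as $q\to\infty$, uniformly in $n$. The proof uses the Fourier transform on matrices and iterated derivatives.
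\end{abstract}
\maketitle

\section*{Introduction}

A large sieve inequality bounds the operator norm of a matrix of character values. For the $n$-th power residue symbol, with squarefree arguments of norms at most $A$ and $B$, the subject begins with the quadratic and cubic inequalities of Heath-Brown (\cite{HB1,HB2}). Blomer, Goldmakher and Louvel \cite{BGL} extended the cubic bound $(AB)^{\epsilon}(A+B+(AB)^{2/3})$ to all $n$. The bias of Gauss sums forces an extra term (\cite{DR,dFDH}), which de Faveri, Dunn and Hoffstein \cite{dFDH} conjectured to be $A^{1-1/n}B^{2/n}$ for $n\geq3$ and $A\geq B$. Over number fields de Faveri \cite{dF} recently proved this upper bound, for fixed $n$ and up to $(AB)^{\epsilon}$. For $n=2$ the $\epsilon$ was removed on dyadic intervals in \cite{Q}. Over $\F_q[t]$ the best bound we know of is the analogue of \cite{BGL}, due to David, Florea and Lal\'in \cite[Theorem~1.4]{DFL}; see also \cite{Ho} for sums without coefficients.

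All of these inequalities concern a fixed order, and leave open the size of the norm when $n$ may vary. We settle this problem for the matrix of residue symbols of all monic polynomials of degrees $a\geq b$, in the following sense. Theorem~\ref{thm:upper} bounds its squared norm by $q^{a+e(a,b)}$, with the explicit integer $e(a,b)$ of \eqref{eq:e}. There is no $\epsilon$, no implied constant and no condition on $q$ or $n$. Theorem~\ref{thm:sharp} shows that the exponent and the constant are both attained as $q\to\infty$, for all degrees and orders. The answer differs from the fixed order prediction: if $a=b=d<n$, then $e(d,d)$ is about $\sqrt d$ rather than $d/n$.

For fixed $q$ it follows that the squared norm has exact order $q^{a+b/n}$ (Proposition~\ref{prop:powers}). For squarefree arguments we obtain the function field form of de Faveri's inequality, for every $q$ and without $\epsilon$ (Theorem~\ref{thm:squarefree}).

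We regard a polynomial as a matrix with a cyclic vector, and extend the residue symbol to an operator on all pairs of a matrix and a vector. These pairs are familiar from the mirabolic theory (\cite{FG}), and the rank one perturbations defining the operator from the Calogero--Moser system (\cite{KKS}). The norm is then controlled by Jordan blocks on the Fourier side. The main step, Lemma~\ref{lem:derivative}, is a Lie algebra version of the iterated derivatives of Bernstein and Zelevinsky \cite{BZ}. The lower bound runs Heath-Brown's Poisson summation argument in reverse.

\section{Preliminaries}

Let $F=\F_q$, let $\psi$ be a nontrivial additive character of $F$, and let $\chi$ be a character of $F^*$ of order $n\geq2$, with $\chi(0)=0$. The set of monic polynomials of degree $d$ is $\M_d$, and $|g|=q^{\deg g}$. The letter $\pi$ denotes a monic prime. For monic $g$ put
\[
\chi_g(f)=\chi(\Res(g,f)),\qquad \Res(g,f)=\prod_{g(y)=0}f(y).
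\]
This is the $n$-th power residue symbol. It is multiplicative in both variables, $\chi_\pi$ has order $n$, and $\chi_g(f)=\chi(-1)^{ab}\chi_f(g)$ for $f\in\M_a$, $g\in\M_b$. We study
\[
A_{a,b}=(\chi_g(f))_{f\in\M_a,\,g\in\M_b}.
\]
Since $A_{a,b}$ and $A_{b,a}$ have the same nonzero singular values, we assume $a\geq b\geq 0$ and put $r=a-b$. Define
\begin{equation}\label{eq:e}
\kappa_r(k)=\sum_{i=1}^k\min(r+2i,n),\qquad e(a,b)=\max\{k\geq0:\kappa_r(k)\leq b\}.
\end{equation}
Since $\kappa_r(k)\geq nk-n^2/4$, we have $\lfloor b/n\rfloor\leq e(a,b)\leq b/n+n/4$.

Let $G_d=\GL_d(F)$. We write $F^d$ for columns, with standard basis $\varepsilon_i$, and $F_d$ for rows. Let $\cF_d$ and $\cF'_d$ be the spaces of functions on $\Mat_d\times F^d$ and $\Mat_d\times F_d$ satisfying, respectively,
\[
\Phi(\gamma X\gamma^{-1},\gamma v)=\chi(\det\gamma)\Phi(X,v),\qquad
\phi(\gamma Y\gamma^{-1},w\gamma^{-1})=\chi(\det\gamma)\phi(Y,w)
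\]
for $\gamma\in G_d$. On both spaces the squared norm is $|G_d|^{-1}\sum|\cdot|^2$. The partial Fourier transforms
\[
\phi^{\sharp}(Y,u)=q^{-d/2}\sum_w\phi(Y,w)\psi(wu),\qquad
\widehat\Phi(P,u)=q^{-d^2/2}\sum_Y\Phi(Y,u)\psi(\tr PY)
\]
are unitary maps $\cF'_d\to\cF_d$ and $\cF_d\to\cF_d$.

Let $\Delta(X,v)=\det(v,Xv,\ldots,X^{d-1}v)$, and define $\Delta'(Y,w)$ in the same way from the rows $wY^i$. A pair is \emph{cyclic} if its determinant is nonzero. The group $G_d$ acts freely on cyclic pairs, and the characteristic polynomial identifies their orbits with $\M_d$. Hence the formula
\[
\phi_\beta(Y,w)=\beta(\det(t-Y))\,\overline{\chi}(\Delta'(Y,w))
\]
defines an isometric embedding $\beta\mapsto\phi_\beta$ of $\ell^2(\M_d)$ in $\cF'_d$.

Call $(P,u)$ \emph{relevant} if some element of $\cF_d$ is nonzero at $(P,u)$. We view $F^d$ as an $F[t]$-module through $P$. The normal form in the next lemma is standard (\cite{AH,Tr}).

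\begin{lemma}\label{lem:normal}
For each $\pi$, the $\pi$-primary part of $F^d$ is a direct sum of modules $F[t]x_i\cong F[t]/\pi^{l_i}$, such that the component of $u$ is $\sum_{i\leq m}\pi^{d_i}x_i$ and, with $h_i=l_i-d_i$,
\[
0\leq d_1<\ldots<d_m,\qquad 1\leq h_1<\ldots<h_m.
\]
If $(P,u)$ is relevant, then $n\mid l_i$ for all $i>m$.
\end{lemma}
\begin{proof}
In any cyclic decomposition we can rescale the generators so that the nonzero coordinates of $u$ are powers of $\pi$. Take a decomposition with the least number $m$ of nonzero coordinates. If $d_i\leq d_l$ and $h_i\geq h_l$ for distinct $i,l\leq m$, then replacing $x_i$ by $x_i+\pi^{d_l-d_i}x_l$ gives a decomposition with smaller $m$. The inequalities follow after reordering.

For $i>m$, multiplication by a unit $y$ on $F[t]x_i$ fixes $(P,u)$, and $\chi\circ\det$ takes the value $\chi_\pi(y)^{l_i}$ on it. For a relevant pair this value is $1$ for all $y$.
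\end{proof}
We call the summands with $i\leq m$ \emph{marked}. Their lengths $l_i$ differ from each other by at least $2$. The lemma also shows that there are $O_d(1)$ orbits of pairs with a given characteristic polynomial.

\section{The large sieve inequality}

\subsection{The operator $T$}
For $p=t^r-\sum_{i<r}\mu_it^i\in\M_r$, let $C_p$ be the companion matrix, with $C_p\varepsilon_i=\varepsilon_{i+1}$ for $i<r$ and last column ${}^t(\mu_0,\ldots,\mu_{r-1})$. For $z\in F^b$, $Y\in\Mat_b$ and $w\in F_b$, define a pair of size $a$ by
\[
\xi(p,z;Y,w)=\left(\begin{pmatrix}C_p&\varepsilon_1w\\ z\,{}^t\varepsilon_r&Y\end{pmatrix},\varepsilon_1\right)\quad(r\geq1),\qquad
\xi(1,z;Y,w)=(Y+zw,z)\quad(r=0).
\]
(This is the zero dynamics normal form of control theory, see \cite{Is}.) Let $T=T_{a,b}:\cF'_b\to\cF_a$ be the operator whose adjoint is
\[
T^*\Phi(Y,w)=\sum_{p\in\M_r}\sum_{z\in F^b}\Phi(\xi(p,z;Y,w)).
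\]
Thus $T\phi(X,v)$ is $|G_b|^{-1}$ times the sum of $\chi(\det\gamma)\phi(Y',w')$ over all ways of writing $(X,v)=\gamma\cdot\xi(p',z';Y',w')$ with $\gamma\in G_a$.

\begin{lemma}\label{lem:T}
For $c\in F_b$ put $Y_c=Y+zc$ and $w_c=w-c\,p(Y_c)$. Then
\[
T\phi(\xi(p,z;Y,w))=\sum_{c\in F_b}\phi(Y_c,w_c).
\]
For each $c$, the pair $\xi(p,z;Y,w)$ is conjugate to $\xi(p',z;Y_c,w_c)$ for some $p'\in\M_r$.
\end{lemma}
\begin{proof}
If $r=0$, equivariance gives $T\phi(X,v)=\sum_{w'}\phi(X-vw',w')$, and we take $w'=w-c$.

Let $r\geq1$ and $(X,\varepsilon_1)=\xi(p,z;Y,w)=\gamma\cdot\xi(p',z';Y',w')$. Then $\gamma$ fixes $\varepsilon_1,\ldots,\varepsilon_r$, so $\gamma=\left(\begin{smallmatrix}I_r&\ell\\&I_b\end{smallmatrix}\right)\diag(I_r,\gamma_0)$. The sum over $\gamma_0$ cancels $|G_b|^{-1}$, and we may assume $\gamma_0=I_b$. Let $\ell_1,\ldots,\ell_r$ be the rows of $\ell$ and $c=\ell_r$. The $r$-th column of $\gamma^{-1}X\gamma$ determines $p'$ and gives $z'=z$. The last $b$ columns have the required form exactly when
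\[
Y'=Y+zc,\qquad \ell_{i-1}=\ell_iY'-\mu_{i-1}c\quad(2\leq i\leq r),\qquad w'=w+\mu_0c-\ell_1Y'.
\]
So $c$ is arbitrary, it determines the other data, and $w'=w-c\,p(Y')$.
\end{proof}

\begin{lemma}\label{lem:compress}
For $\beta\in\ell^2(\M_b)$, we have $\|\overline{A}_{a,b}\beta\|\leq\|T\phi_\beta\|$.
\end{lemma}
\begin{proof}
Let $(Y,z)$ be cyclic with characteristic polynomial $g$, and write $w(t-Y)^{-1}z=h/g$. Identify $F^b$ with $F[t]/g$ and $z$ with $1$. Then $w=w_0h(Y)$, where $w_0$ is the coefficient of $t^{b-1}$. So $w\mapsto h$ is a bijection onto the polynomials of degree less than $b$, and
\[
\Delta'(Y,w)\Delta(Y,z)=(-1)^{b(b-1)/2}\Res(g,h).
\]
By the Schur complement formula, the characteristic polynomial of $\xi=\xi(p,z;Y,w)$ is $f=pg-h$. Therefore
\begin{equation}\label{eq:hankel}
\Delta'(Y,w)\Delta(Y,z)=(-1)^{b(b+1)/2}\Res(g,f).
\end{equation}
Every $f\in\M_a$ arises from some $p,w$. The pair $\xi$ is cyclic because $\Delta(\xi)=\Delta(Y,z)$.

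Now $\Delta(Y_c,z)=\Delta(Y,z)$, and by the case $r=0$ of the formula for $f$, the characteristic polynomial of $Y_c$ runs once through $\M_b$ as $c$ varies. By Lemma~\ref{lem:T}, \eqref{eq:hankel} applies to each $(Y_c,w_c)$ with the same $f$, and
\[
|T\phi_\beta(\xi)|=\Big|\sum_{g\in\M_b}\beta(g)\overline{\chi}_g(f)\Big|.
\]
Thus the cyclic orbits contribute $\|\overline{A}_{a,b}\beta\|^2$ to $\|T\phi_\beta\|^2$.
\end{proof}

\subsection{A formula for the norm}
For $\Phi\in\cF_b$ and $c\in F_b$, put
\[
\Phi_c(Y,u)=q^{-b}\sum_{z\in F^b}\Phi(Y+zc,u).
\]
Let $1_j(Y,u,c)$ be the indicator of the conditions $cY^iu=0$ for $0\leq i<j$. These conditions imply $(Y+zc)^iu=Y^iu$ for all $i\leq j$, so $1_j$ is invariant under $Y\mapsto Y+zc$. Define
\[
R_j(\Phi)=|G_b|^{-1}\sum_{[c]}\sum_{Y,u}1_j(Y,u,c)|\Phi_c(Y,u)|^2,
\]
where $[c]$ runs over the lines of $F_b$. Clearly $R_0\geq R_1\geq\ldots\geq0$.

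\begin{proposition}\label{prop:norm}
For $\phi\in\cF'_b$ and $\Phi=\phi^\sharp$,
\[
q^{-a}\|T\phi\|^2=\|\Phi\|^2+qR_{r+1}(\Phi)-R_r(\Phi)\leq\|\Phi\|^2+(q-1)R_{r+1}(\Phi).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:T} and Parseval's identity in $w$,
\[
\langle T^*T\phi,\phi\rangle=|G_b|^{-1}\sum_{Y,u,c,z,p}\Phi(Y+zc,u)\overline{\Phi(Y,u)}\,\psi(c\,p(Y+zc)u).
\]
The sum over $p$ of the last factor is $q^r\theta$, where $\theta=1_r(Y,u,c)\psi(cY^ru)$. Since $\theta$ is invariant under $Y\mapsto Y+zc$, we obtain
\[
\|T\phi\|^2=q^{a}|G_b|^{-1}\sum_{Y,u,c}\theta\,|\Phi_c(Y,u)|^2.
\]
The term $c=0$ gives $q^a\|\Phi\|^2$. For $c\neq0$, the function $\Phi_c$ depends only on $[c]$, and the sum of $\theta$ over the nonzero multiples of $c$ is $q1_{r+1}-1_r$.
\end{proof}

\subsection{Derivatives}
For a pair $(P,u)$ of size $d$ and $j\geq1$, consider the $F[t]$-linear maps $\lambda:F^d\to F[t]/t^j$ with $\lambda(u)=0$. Their reductions modulo $t$ form a subspace $C_j(P,u)\subset F_d$.

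\begin{lemma}\label{lem:derivative}
Let $c\in F_d$ be nonzero, let $j\geq1$, and let $s$ be an integer such that $\chi^{s+1},\ldots,\chi^{s+j-1}$ are nontrivial. Let $\Psi$ be a function on $\Mat_d\times F^d$ with the following properties.
\begin{enumerate}
\item $\Psi(Y+zc,u)=\Psi(Y,u)$ for all $z\in F^d$.
\item $\Psi(\gamma Y\gamma^{-1},\gamma u)=\chi(\det\gamma)\chi(\alpha)^s\Psi(Y,u)$ whenever $\gamma\in G_d$ and $c\gamma=\alpha c$.
\item $\Psi(Y,u)=0$ unless $cY^iu=0$ for $0\leq i<j$.
\end{enumerate}
If $\widehat\Psi(P,u)\neq0$, then $c\in C_j(P,u)$.
\end{lemma}
\begin{proof}
By (1) and (3), $cP=0$ and $cu=0$. This proves the case $j=1$.

Let $j\geq2$. We may assume $c={}^t\varepsilon_d$, so that $u\in F^{d-1}$. Write
\[
Y=\begin{pmatrix}Y_1&*\\c_1&*\end{pmatrix},\qquad P=\begin{pmatrix}P_1&x\\0&0\end{pmatrix}.
\]
By (1), $\Psi(Y,u)=\Psi_{c_1}(Y_1,u)$ is independent of the last column of $Y$. Up to a positive constant,
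\[
\widehat\Psi(P,u)=\sum_{c_1}\psi(c_1x)\widehat\Psi_{c_1}(P_1,u).
\]
Applying (2) to $\diag(I_{d-1},\alpha)$ gives $\Psi_{\alpha c_1}=\chi(\alpha)^{s+1}\Psi_{c_1}$. Hence the terms with $c_1x=0$ add up to zero, and there is $c_1$ with $c_1x\neq0$ and $\widehat\Psi_{c_1}(P_1,u)\neq0$.

The function $\Psi_{c_1}$ satisfies the hypotheses with $(d-1,c_1,j-1,s+1)$ in place of $(d,c,j,s)$. To see (1), apply the equivariance of $\Psi$ to $\left(\begin{smallmatrix}I_{d-1}&z\\&1\end{smallmatrix}\right)$. For (2), apply it to $\diag(\gamma_1,\alpha)$ with $c_1\gamma_1=\alpha c_1$. For (3), on the support of $\Psi$ we have $c_1Y_1^iu=cY^{i+1}u=0$ when $i<j-1$.

By induction there is $\lambda_1:F^{d-1}\to F[t]/t^{j-1}$ which lifts $c_1$, kills $u$ and satisfies $\lambda_1P_1=t\lambda_1$. Since $c_1x\neq0$, $\lambda_1(x)$ is a unit. Then
\[
\lambda(y+\alpha\varepsilon_d)=\alpha+t\lambda_1(x)^{-1}\lambda_1(y)\in F[t]/t^j\qquad(y\in F^{d-1},\ \alpha\in F)
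\]
lifts $c$, kills $u$ and satisfies $\lambda P=t\lambda$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $j=\min(r+1,n)$. If $(P,u)$ is relevant and $\dim C_j(P,u)\geq k$, then $t^{\kappa_r(k)}$ divides $\det(t-P)$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:normal} with $\pi=t$. An element $c\in C_j(P,u)$, with lift $\lambda$, is determined by the values $c(x_i)$. If $l_i<j$, then $t^{j-l_i}$ divides $\lambda(x_i)$, so $c(x_i)=0$.

Suppose that the $i$-th summand is marked and $l_i=j$. In the relation $\sum_{l\leq m}t^{d_l}\lambda(x_l)=0$, the terms with $l>i$ are divisible by $t^{d_i+1}$. So are those with $l<i$, being divisible by $t^{j-h_l}$. As $d_i<j$, again $c(x_i)=0$.

Thus there are $k$ summands, each of which is either marked of length greater than $j$, or unmarked. In increasing order, the $i$-th marked one has length at least $j+2i-1\geq\min(r+2i,n)$. The unmarked ones have length at least $n$. The total length is therefore at least $\kappa_r(k)$.
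\end{proof}

\subsection{The upper bounds}

\begin{theorem}\label{thm:upper}
For every $q$, every nontrivial $\chi$, all $a\geq b\geq0$ and all complex numbers $\beta(g)$,
\[
\sum_{f\in\M_a}\Big|\sum_{g\in\M_b}\beta(g)\chi_g(f)\Big|^2\leq q^{a+e(a,b)}\sum_{g\in\M_b}|\beta(g)|^2.
\]
Moreover, for $k\geq0$ the matrix $A_{a,b}$ has $O_b(q^{b-\kappa_r(k)})$ singular values whose square exceeds $q^{a+k-1}$.
\end{theorem}
\begin{proof}
Let $\Phi=\phi_\beta^\sharp$ and $j=\min(r+1,n)$. For $c\neq0$, the function $\Psi=1_j(\cdot,\cdot,c)\Phi_c$ satisfies the hypotheses of Lemma~\ref{lem:derivative} with $s=0$. It is an orthogonal projection of $\Phi$, so
\[
\sum|\Psi|^2=\sum\Psi\overline{\Phi}=\sum\widehat\Psi\,\overline{\widehat\Phi}.
\]
By that lemma and the Cauchy--Schwarz inequality,
\[
\sum_{Y,u}|\Psi(Y,u)|^2\leq\sum_{(P,u)\,:\,c\in C_j(P,u)}|\widehat\Phi(P,u)|^2.
\]
Sum over $[c]$, and use $R_{r+1}\leq R_j$, Proposition~\ref{prop:norm} and Lemma~\ref{lem:compress}. This gives
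\[
\|\overline{A}_{a,b}\beta\|^2\leq\|T\phi_\beta\|^2\leq q^a|G_b|^{-1}\sum_{P,u}q^{\dim C_j(P,u)}|\widehat\Phi(P,u)|^2.
\]
Only relevant pairs contribute, and for these $\dim C_j(P,u)\leq e(a,b)$ by Lemma~\ref{lem:count}. Since $\|\widehat\Phi\|=\|\beta\|$, the first assertion follows.

By Lemmas~\ref{lem:normal} and~\ref{lem:count}, there are $O_b(q^{b-\kappa_r(k)})$ relevant orbits with $\dim C_j\geq k$. The vanishing of $\widehat\Phi$ on one orbit is one linear condition on $\beta$. When all these conditions hold, $\|\overline{A}_{a,b}\beta\|^2\leq q^{a+k-1}\|\beta\|^2$. Now apply the minimax principle.
\end{proof}

The estimate for $\|T\phi_\beta\|$ in this proof applies to any $\phi\in\cF'_b$, so that
\begin{equation}\label{eq:Tnorm}
\|T_{a,b}\|^2\leq q^{a+e(a,b)}.
\end{equation}

\begin{theorem}\label{thm:squarefree}
Let $a\geq b\geq 0$ and let $\beta$ be supported on the squarefree elements of $\M_b$. Then
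\[
\|A_{a,b}\beta\|^2\leq q^a\Big(1+(q-1)\sum_{0\leq y\leq 2b-a-2}q^{e(b,y)}\Big)\|\beta\|^2
\leq\big(q^a+nq^{1+n/4}\,q^{a(1-1/n)+2b/n}\big)\|\beta\|^2.
\]
\end{theorem}
\begin{proof}
We first show that for $\Phi\in\cF_b$ and $1\leq j\leq b$,
\begin{equation}\label{eq:Rdiff}
R_{j-1}(\Phi)-R_j(\Phi)=q^{-b}\|T_{b,b-j}^*\Phi\|^2.
\end{equation}
The left side is $|G_b|^{-1}\sum|\Phi_c(Y,u)|^2$, summed over the triples with $cY^iu=0$ for $i<j-1$ and $cY^{j-1}u=1$. For such a triple, $U=\bigcap_{i<j}\ker cY^i$ is a complement to the span of $u,\ldots,Y^{j-1}u$, and $YU\subset U+Fu$. The bases in which the triple takes the form $(\xi(p,z;Y_0,w),{}^t\varepsilon_j)$, with $p\in\M_j$, are exactly $u,\ldots,Y^{j-1}u$ followed by a basis of $U$. Hence the left side equals
\[
|G_{b-j}|^{-1}\sum_{p,z,Y_0,w}|\Phi_{{}^t\varepsilon_j}(\xi(p,z;Y_0,w))|^2.
\]
Averaging over the $j$-th column is the same as averaging over $(p,z)$. So each summand is $q^{-2b}|T_{b,b-j}^*\Phi(Y_0,w)|^2$, and \eqref{eq:Rdiff} follows.

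Now take $\Phi=\phi_\beta^\sharp$. On its support $\det(t-Y)$ is squarefree, so by Lemma~\ref{lem:normal} every summand is marked and $(Y,u)$ is cyclic. If $c\neq0$ and $1_b(Y,u,c)=1$, none of the pairs $(Y+zc,u)$ is cyclic. Thus $R_j(\Phi)=0$ for $j\geq b$. Summing \eqref{eq:Rdiff} over $r+2\leq j\leq b$ and using \eqref{eq:Tnorm},
\[
R_{r+1}(\Phi)\leq\|\beta\|^2\sum_{0\leq y\leq 2b-a-2}q^{e(b,y)}.
\]
Proposition~\ref{prop:norm} and Lemma~\ref{lem:compress} give the first inequality, after replacing $\beta$ by $\overline\beta$. For the second, use $e(b,y)\leq y/n+n/4$ and group the terms in blocks of $n$.
\end{proof}

\section{Sharpness}

\subsection{A fixed field}
\begin{proposition}\label{prop:powers}
For all $q$, $\chi$ and $a\geq b$, we have $\frac19q^{a+\lfloor b/n\rfloor}\leq\|A_{a,b}\|^2\leq q^{a+b/n+n/4}$.
\end{proposition}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. Put $k=\lfloor b/n\rfloor$ and let $\beta$ be the indicator of $\{t^{b-nk}h^n:h\in\M_k\}$. If $f(0)\neq0$, then $|A_{a,b}\beta(f)|$ is the number of $h\in\M_k$ prime to $f$. The proportion of pairs $(f,h)$ which are not coprime is at most $1/q$, and $q\geq3$. Hence $\sum_f|A_{a,b}\beta(f)|\geq(1-2/q)q^{a+k}\geq q^{a+k}/3$. The Cauchy--Schwarz inequality finishes the proof.
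\end{proof}

\subsection{Negligible matrices}
From now on implied constants depend only on $a$. For $x,y\leq a$ and an integer $L\geq\max(x,y)$, put
\[
\sigma(x,y,L)=\min(x,y)-\kappa_{|x-y|}(L-\max(x,y)).
\]
By Theorem~\ref{thm:upper}, $A_{x,y}$ is the sum of a matrix of rank $O(q^{\sigma(x,y,L)})$ and a matrix of norm at most $q^{(L-1)/2}$. We call this \emph{cutting at level $L$}. The function $\sigma$ has the following properties.
\begin{itemize}
\item Lowering all three arguments by $\delta$ lowers $\sigma$ by $\delta$.
\item Raising $L$ by $1$ lowers $\sigma$ by at least $2$.
\item Lowering $x$ or $y$ by $1$ lowers $\sigma$ by at least $1$, and by at least $2$ if that argument was strictly the larger of the two.
\end{itemize}
The last property holds because $\kappa_{r+1}(k)\geq\kappa_r(k)$ and $\kappa_{r-1}(k+1)\geq\kappa_r(k)+2$.

In this subsection and the next, fix $k\geq1$ and assume
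\[
r+2\leq n,\qquad s=b-\kappa_r(k)\geq0.
\]
Then $\kappa_r(k)=r+2+\kappa_{r+2}(k-1)$, so
\[
s=\sigma(a,b,a+k)=\sigma(b,b-r-2,b+k-1).
\]
Put $N=q^{a+k-1}$. A matrix is \emph{$Z$-negligible} if it is the sum of a matrix of rank $O(q^{s-1})$ and a matrix of norm $O(Z)$. We will add matrices supported on rectangular blocks, with each row and each column meeting $O(1)$ blocks. The norm of such a sum is $O(1)$ times the largest norm of a summand.

For monic $d=\prod\pi^{\nu_\pi}$, let $d^*$ be the product of the primes with $n\nmid\nu_\pi$, and put $\chi_d^*=\prod_{\pi\mid d^*}\chi_\pi^{\nu_\pi}$. Note that $d^*=1$ only for $n$-th powers. Summing over $\deg d\leq a$, we have
\begin{equation}\label{eq:dsums}
\sum_d|d|^{-1}=O(1),\qquad\sum_{d\neq1}|dd^*|^{-1}=O(q^{-1}).
\end{equation}

\subsection{The matrix of Gauss sums}
For $\alpha\in F((t^{-1}))$, let $\psi_\infty(\alpha)$ be the value of $\psi$ on the coefficient of $t^{-1}$. Define
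\[
G(f,g)=\sum_{u\bmod g}\overline{\chi}_g(u)\psi_\infty(fu/g),\qquad\cG=(q^{-b/2}G(f,g))_{f\in\M_a,\,g\in\M_b}.
\]

\begin{lemma}\label{lem:gaussA}
There is a diagonal matrix $D$ with $\|D\|\leq1$ such that $\cG-A_{a,b}D$ is $\sqrt N$-negligible.
\end{lemma}
\begin{proof}
For a unit $x$ modulo $g$ we have $G(xf,g)=\chi_g(x)G(f,g)$. Let $d=\gcd(f,g)$, $f=df'$ and $g=dg'$. Taking $x\equiv1\pmod{g'}$ shows that $G(f,g)=0$ unless $d^*\mid g'$. In that case, taking $x\equiv f'\pmod{g'}$ gives
\[
G(f,g)=\chi_{g'}(f')\chi_d^*(f')G(d,g).
\]
By Parseval's identity modulo $g$, $|G(d,g)|^2\leq|g|\varphi(g)/\varphi(g')\leq|g||d|$, where $\varphi$ is Euler's function.

The factor $\chi_{g'}(f')$ vanishes unless $f'$ and $g'$ are coprime. So $\cG=\sum_dE_d$, where $E_d$ is supported on $d\mid f$, $dd^*\mid g$ and is given there by the formula above. We have $E_1=A_{a,b}D$.

Put $\delta=\deg d$ and $\rho=\deg d^*$. The block $E_d$ is obtained from $|d|^{1/2}A_{a-\delta,b-\delta-\rho}$ by multiplying on both sides by diagonal contractions. Cutting at level $a+k-\delta$ leaves a matrix of norm at most $\sqrt N$ and one of rank $O(q^{s-\delta-\rho})$. Sum over $d\neq1$ using \eqref{eq:dsums}.
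\end{proof}

\begin{lemma}\label{lem:poisson}
With $B=\overline{A}_{b-r-2,b}$, the matrix $\cG^*\cG-(q-1)q^{r}B^*B$ is $N$-negligible.
\end{lemma}
\begin{proof}
Open the Gauss sums in the entry $(g_2,g_1)$ of $\cG^*\cG$, with $\deg u_i<b$, and put $h=u_1g_2-u_2g_1$. The sum of $\psi_\infty(fh/(g_1g_2))$ over $f\in\M_a$ vanishes unless $\deg h\leq b-r-1$. In that case it is $q^a$ times the value of $\psi$ on the coefficient of $t^{b-r-1}$ in $h$.

The terms with $h=0$ have $g_1=g_2$, and give a diagonal matrix of norm at most $q^a\leq N$. In the other terms we rescale $(u_1,u_2)$ to make $h$ monic. Their sum is
\begin{equation}\label{eq:hsum}
q^{r}\sum_{h}\omega(h)K,\qquad K=\sum_{u_1g_2-u_2g_1=h}\overline{\chi}_{g_1}(u_1)\chi_{g_2}(u_2),
\end{equation}
where $\omega(h)=-1$ if $\deg h=b-r-1$, and $\omega(h)=q-1$ if $\deg h$ is smaller.

Let $d=\gcd(g_1,g_2)$ and $g_i=dg_i'$. Then $K=0$ unless $h=dh'$. In that case, from one solution $(u_1,u_2)$ we get all of them as $(u_1+xg_1',u_2+xg_2')$, with $x$ modulo $d$. We have $u_1g_2'\equiv h'\pmod{g_1'}$ and $u_2g_1'\equiv-h'\pmod{g_2'}$. Since $\deg g_1'=\deg g_2'$, reciprocity gives
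\[
K=\overline{\chi}_{g_1'}(h')\chi_{g_2'}(h')\sum_{x\bmod d}\overline{\chi}_d(u_1+xg_1')\chi_d(u_2+xg_2').
\]
The last sum is a product over $\pi^\nu\,\|\,d$ of factors $|\pi|^{\nu-1}J_\pi$, where $J_\pi$ is the corresponding sum modulo $\pi$. If $\pi\nmid g_1'g_2'$, then
\[
J_\pi=\overline{\chi}_\pi^{\,\nu}(g_1')\chi_\pi^\nu(g_2')\cdot
\begin{cases}|\pi|-1&\pi\mid h',\\-1&\pi\nmid h',\ n\nmid\nu,\\|\pi|-2&\pi\nmid h',\ n\mid\nu.\end{cases}
\]
If $\pi\mid g_1'g_2'$, then $J_\pi=|\pi|-1$ when $n\mid\nu$ and $\pi\nmid h'$, and $J_\pi=0$ otherwise. Hence
\[
K=\overline{\chi}_{g_1'}(h')\overline{\chi_d^*}(g_1')\cdot\chi_{g_2'}(h')\chi_d^*(g_2')\cdot J,
\]
where $J$ depends only on $d$ and on which primes of $d$ divide $g_1'$, $g_2'$ and $h'$. We have $|J|\leq|d|$, and $|J|\leq|d|/q$ unless $d^*\mid h'$. Put $J=0$ if a prime of $d$ divides both $g_1'$ and $g_2'$.

Detect the coprimality of $g_1'$ and $g_2'$ by a M\"obius sum over their common divisors $m$. Then fix $d$, $m$, the degree $y=\deg h'$, and one of the $O(1)$ divisibility patterns determining $J$. Put
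\[
\delta=\deg d,\qquad x=b-\deg(dm),\qquad y_0=b-r-2-\delta,\qquad L=b-\delta+k-1.
\]
The corresponding part of \eqref{eq:hsum} is supported on $dm\mid g_1,g_2$. It equals $\mu(m)q^r\omega J\,B_2^*B_1$, where $B_1,B_2$ are obtained from $\overline{A}_{y,x}$ by multiplying by diagonal contractions. There are three cases.
\begin{enumerate}
\item If $y=y_0+1$, then $|\omega J|\leq|d|$. Cut at level $L+1$. Here
\[
\sigma(x,y,L+1)\leq y-\kappa_{r+1}(k)-\deg m\leq s-1-\deg(dm).
\]
\item If $y\leq y_0$ and $d^*\nmid h'$, again $|\omega J|\leq|d|$. Cut at level $L+1$. Since $\sigma(b-\delta,y_0,L)=s-\delta$, we have $\sigma(x,y,L+1)\leq s-2-\deg(dm)$.
\item If $y\leq y_0$ and $d^*\mid h'$, then $|\omega J|\leq q|d|$, and we may replace $y$ by $y-\deg d^*$. Cut at level $L$. We have $\sigma(x,y-\deg d^*,L)\leq s-1-\deg(dm)$, unless $y=y_0$ and $m=d^*=1$, in which case $\sigma=s-\delta$.
\end{enumerate}
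In each case the part is the sum of a matrix of rank $O(q^\sigma)$ and a matrix of norm at most $N$. The part with $d=m=1$ and $y=y_0$ is $(q-1)q^rB^*B$. By \eqref{eq:dsums}, the ranks coming from all other parts add up to $O(q^{s-1})$.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:sharp}
Let $a\geq b\geq0$ and $0\leq k\leq e(a,b)$. Then $A_{a,b}$ has at least $(1-O(q^{-1/2}))q^{b-\kappa_r(k)}$ singular values whose square is at least $(1-O(q^{-1/2}))q^{a+k}$. In particular,
\[
(1-O(q^{-1/2}))q^{a+e(a,b)}\leq\|A_{a,b}\|^2\leq q^{a+e(a,b)}.
\]
The implied constants depend only on $a$, and not on $\chi$ or its order.
\end{theorem}
\begin{proof}
We may assume that $q$ is large in terms of $a$. We use induction on $k$.

Let $k=0$. The squares of the $q^b$ singular values $\tau_i$ add up to the number of coprime pairs $(f,g)$, which is at least $(1-1/q)q^{a+b}$. By Theorem~\ref{thm:upper} and the inequality $\kappa_r(l)\geq2l$, those squares which exceed $q^a$ contribute $O(q^{a+b-1})$. Hence $\sum_i\max(q^a-\tau_i^2,0)=O(q^{a+b-1})$. So $\tau_i^2\geq(1-q^{-1/2})q^a$ with $O(q^{b-1/2})$ exceptions.

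Let $k\geq1$ and $s=b-\kappa_r(k)$. Suppose first that $r+2>n$, so that $s=b-nk$. For squarefree $g\in\M_s$, let $\beta_g$ be $q^{-k/2}$ times the indicator of $\{gh^n:h\in\M_k\}$. These vectors are orthonormal, and
\[
A_{a,b}\beta_g(f)=q^{-k/2}\,\#\{h\in\M_k:\gcd(f,h)=1\}\cdot\chi_g(f).
\]
The factor in front of $\chi_g(f)$ is independent of $g$ and is at least $(1-a/q)q^{k/2}$. At most $q^{s-1}$ elements of $\M_s$ are not squarefree. The assertion therefore follows from the case $k=0$ for $A_{a,s}$.

Finally suppose that $r+2\leq n$. The induction hypothesis for $(b,b-r-2,k-1)$ shows that $B^*B$ has at least $(1-O(q^{-1/2}))q^s$ eigenvalues which are at least $(1-O(q^{-1/2}))q^{b+k-1}$. By Lemma~\ref{lem:poisson} and Weyl's inequalities, $\cG$ has the asserted number of singular values of the asserted size. By Lemma~\ref{lem:gaussA} so does $A_{a,b}D$, and hence so does $A_{a,b}$.

The bounds for the norm follow from the case $k=e(a,b)$ and Theorem~\ref{thm:upper}.
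\end{proof}

\begin{remark}
If $a=b=d<n$, then $e(d,d)=\lfloor(\sqrt{4d+1}-1)/2\rfloor$. So the bound $\|A_{d,d}\|^2\ll q^{d+d/n}$, valid for fixed $q$, does not hold with a constant depending only on $d$ once $d\geq2$.
\end{remark}

\begin{remark}
Our lower bounds concern the full matrix $A_{a,b}$. We do not prove a lower bound matching Theorem~\ref{thm:squarefree} when both variables are squarefree.
\end{remark}

\end{document}
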